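\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\Kerv}{\mathrm{Kerv}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Br}{\mathrm{Br}}

\title{The Pontrjagin Duals of Topological and PL Spin Bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Background and Statement of the Main Results}

In response to a question of Kapustin, which came out of the study of fermionic phases of matter \cite{GK}, Brumfiel and Morgan \cite{BM3} described the Pontrjagin dual of $\Omega_3^{spin}(X)$ by triples of cochains $(w,p,a)$. The value of such a triple on a triangulated Spin $3$-manifold is a sum of three terms. The first is an integral and does not involve the Spin structure. The second is an affine function of the Spin structure, and the third, an Arf invariant, is a quadratic function of it. They later treated dimension $4$ \cite{BM4}. One would like to know what happens in all dimensions. At first sight there can be no uniform answer, because at the prime $2$ the spectrum $MSpin$ contains connective real $K$-theory $ko$, and the number of layers grows with the dimension.

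We show that this growth is caused by the smooth structure. In every dimension, a bordism invariant that can be computed from a triangulation is at most cubic in the Spin structure, and an invariant of topological bordism is at most quadratic. For $2$-primary invariants that come from the Dirac operator, in dimensions at least $5$, being quadratic is equivalent to being invariant under homeomorphisms.

Let $\cC$ be one of $O$, $PL$, $Top$, and let $\Omega_n^{\cC}(X)$ be the bordism group of closed smooth, PL, or topological \emph{Spin} $n$-manifolds mapping to $X$. We write $B_\cC$ for the $2$-connected cover of $B\cC$ and $R_\cC$ for its Thom spectrum, so that $R_O=MSpin$. For $a\in H^1(M;\Z/2)$ let $M_a$ be $M$ with its Spin structure changed by $a$. Given $f\colon M\to X$ and classes $a_1,\dots,a_s\in H^1(M;\Z/2)$, which need not come from $X$, put
$$\Delta_{a_1}\cdots\Delta_{a_s}[M,f]=\sum_{J\subset\{1,\dots,s\}}(-1)^{s-|J|}\,[M_{a_J},f],\qquad a_J=\sum_{j\in J}a_j .$$
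Let $F^s\Omega_n^\cC(X)$ be the subgroup generated by these $s$-fold differences. A character $\chi\colon\Omega_n^\cC(X)\to\R/\Z$ has \emph{degree at most $d$} if it vanishes on $F^{d+1}$.

\begin{thm}\label{A}
For every space $X$ and every $n$,
$$F^3\Omega_n^{Top}(X)=0\qquad\text{and}\qquad F^4\Omega_n^{PL}(X)=0.$$
Thus every character of topological Spin bordism has degree at most $2$, and every character of PL Spin bordism has degree at most $3$. (See Corollary~\ref{null}.) Both bounds are attained, and for smooth Spin bordism there is no bound. (See \S\ref{example}.)
\end{thm}

The filtration of the Pontrjagin dual by degree therefore has three steps in the topological case and four in the PL case. Each step is governed by ordinary cohomology, as it is in dimension $3$. Below, $\nu\colon M\to B_\cC$ classifies the normal bundle.

\begin{thm}\label{B}
Let $\chi$ be a character of $\Omega_n^\cC(X)$ that vanishes on odd torsion.
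\begin{enumerate}
\item It has degree $0$ if and only if $\chi[M,f]=\int_M(f,\nu)^*w$ for some class $w\in H^n(X\times B_\cC;\R/\Z)$.
\item If it has degree at most $d$, where $d\ge1$, then there are classes $x_{j_1\dots j_d}\in H^*(X\times B_\cC;\Z/2)$ with
$$\chi\bigl(\Delta_{a_1}\cdots\Delta_{a_d}[M,f]\bigr)=\frac12\sum_{j_1,\dots,j_d\ge1}\int_M a_1^{j_1}\cdots a_d^{j_d}\,(f,\nu)^*x_{j_1\dots j_d}.$$
\end{enumerate}
Moreover, at the prime $2$ the spectrum $R_{Top}$ is a retract of a tower of three generalized Eilenberg--MacLane spectra, and $R_{PL}$ is a retract of a tower of four. (See \S\ref{layers}.)
\end{thm}

Now we return to smooth manifolds. Call a character of $\Omega_n^O(X)$ a \emph{homeomorphism invariant} if $\chi[M',fh]=\chi[M,f]$ for every homeomorphism $h\colon M'\to M$ of closed smooth Spin manifolds that preserves the Spin structure. Define \emph{PL invariant} in the same way. Any formula whose input is a triangulation, a Spin structure and a map to $X$ computes a PL invariant.

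A \emph{Dirac character} is one that is pulled back, by the Atiyah--Bott--Shapiro orientation, from a character of $ko_n(X)$ vanishing on odd torsion. Examples are the mod $2$ indices of Dirac operators twisted by real bundles on $X$, and the eta invariants twisted by virtual representations of dimension $0$ of a finite $2$-group.

\begin{thm}\label{C}
Let $n\ge5$ and let $\chi$ be a character of $\Omega_n^O(X)$.
\begin{enumerate}
\item If $\chi$ is a homeomorphism invariant, it has degree at most $2$. If it is a PL invariant, it has degree at most $3$. (See Proposition~\ref{smoothing}.)
\item A Dirac character is a homeomorphism invariant if and only if it has degree at most $2$. (See \S\ref{converse}.)
\end{enumerate}
\end{thm}

These results have numerical consequences that do not depend on the dimension. None of them has a smooth analogue.

\begin{cor}\label{D}
Let $N=4$ if $\cC=Top$ and $N=8$ if $\cC=PL$. (See \S\ref{exponents}.)
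\begin{enumerate}
\item If $\chi$ is a character of $\Omega_n^\cC(X)$ vanishing on odd torsion, then $N\chi$ is the integral of a class in $H^n(X\times B_\cC;\R/\Z)$.
\item For every $z\in H_n(X;\Z)$, an odd multiple of $Nz$ is represented by a Spin $\cC$-manifold. No smaller power of $2$ works for all $X$ and $n$.
\item All $Pin^+$ and $Pin^-$ bordism groups of $\cC$-manifolds are killed by $2N$.
\end{enumerate}
\end{cor}

A special case shows the size of the effect. The classes of $\RP^3$, $\RP^7$, $\RP^{11}$, $\RP^{15},\dots$ in $ko_*(B\Z/2)$ have orders $8,16,128,256,\dots$. Nevertheless $16$ copies of any one of them bound a PL Spin manifold over $B\Z/2$, and $8$ copies bound a topological one. In particular, a character of order $128$ of $ko_{11}(B\Z/2)$ cannot be evaluated on manifolds by a combinatorial formula of any kind.

The proof of Theorem~\ref{A} rests on two observations. A third difference of Spin structures is described by a normal map, and it bounds topologically if the associated surgery obstructions vanish. These obstructions can be read off from Wu structures, and for dimension reasons a bordism class depends only quadratically on its Wu structure. The converse in Theorem~\ref{C} requires in addition a result on the integral cohomology of $G/O$, whose proof is postponed to \S\ref{last}.

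\subsection{Remarks on Conventions and Localization}

By transversality \cite{KS,FQ} we have $\Omega_n^\cC(X)=\pi_n(R_\cC\wedge X_+)$ in all three categories. We use freely that $Top/PL=K(\Z/2,3)$, that $PL/O$ is $6$-connected, and that $Top/O$ has finite homotopy groups. The spaces $G/O$ and $G/Top$ always carry the infinite loop structures given by Whitney sum, and $\cA$ is the mod $2$ Steenrod algebra.

Theorem~\ref{A} is an integral statement. Its content lies at the prime $2$, because $F^1$ consists of $2$-primary torsion. We prove nothing new at odd primes.

\subsection{Comparison with Earlier Work}

At the prime $2$, oriented bordism is a generalized Eilenberg--MacLane theory in all three categories \cite{BLP,MMbook}. Smooth Spin bordism was determined by Anderson, Brown and Peterson \cite{ABP}. Theorem~\ref{B} says that PL and topological Spin bordism resemble the former far more than the latter. It bounds the number of layers, but it does not give closed cochain formulas for the maps attaching them, as \cite{BM3} does in dimension $3$.

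Isolated instances of our results are well known. There are homotopy spheres with non-zero mod $2$ index; see \cite{CSS} for a study of the map from $PL/O$ to $K$-theory. Stolz \cite{Stolz} detected an exotic $\RP^4$ by an eta invariant, and the $Pin^+$ bordism class of $\RP^4$ has order $16$ smoothly and $8$ topologically \cite{KT}. Differences with respect to the Spin structure were used by Turaev \cite{Tu}, who showed that the Rochlin invariant of a $3$-manifold is cubic. For higher dimensional Rochlin invariants they were studied by Finashin and by Dahl; see \cite{Dahl}.

The tools are classical. Wu structures are due to Browder \cite{Bro} and Brown \cite{Br}, and their use for the signature modulo $8$ goes back to \cite{BM73}; see also \cite{HS}. The map $SG\to G/Top$ was computed in mod $2$ cohomology by Brumfiel, Madsen and Milgram \cite{BMM}, and $G/O\to G/Top$ was studied integrally in \cite{MM,BMa}. Theorem~\ref{lift} and the results of \S\ref{last} are close to those computations and can presumably be extracted from them. We prove directly the forms we need. To our knowledge their consequences for Spin bordism have not been drawn before.

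\section{Change of Spin Structure and the Filtration}

\subsection{The Kahn--Priddy Map}

Let $\pi^0(Y)$ be the stable cohomotopy ring of $Y$. If $Y$ is connected, $[Y,SG]$ is the multiplicative group of elements $1+x$ with $x$ in the reduced group $\tilde\pi^0(Y)$.

Put $P=\RP^\infty$. Let $\rho\colon P\to SO$ send a line to the reflection it determines, followed by a fixed reflection. This map is an isomorphism on $\pi_1$. Write its composite with $J\colon SO\to SG$ as $1+\lambda$. The stable map $\lambda\colon P\to S$ is the Kahn--Priddy map. It is also the image in $\pi^0(P)$ of the element $[\Z/2]-2$ of the Burnside ring of $\Z/2$. Thus $2+\lambda$ is the transfer of the universal double cover, and
\begin{equation}\label{square}
\lambda^2=-2\lambda\in\pi^0(P).
\end{equation}
For $a\in H^1(Y;\Z/2)=[Y,P]$ we denote the pullbacks by $\rho_a$ and $\lambda_a$. The external power $\lambda^{\wedge s}$ lies in $\tilde\pi^0(P^{\wedge s})$.

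\begin{claim}\label{cap}
We have $\Delta_{a_1}\cdots\Delta_{a_s}[M,\Id]=[M,\Id]\cap\lambda_{a_1}\cdots\lambda_{a_s}$ in $\Omega_n^\cC(M)$. Consequently $F^s\Omega_n^\cC(X)$ is the image of
$$1\wedge\lambda^{\wedge s}\colon\pi_n(R_\cC\wedge X_+\wedge P^{\wedge s})\to\pi_n(R_\cC\wedge X_+).$$
\end{claim}

\begin{proof}
A stable automorphism $g$ of the normal bundle induces on the Thom spectrum $M^\nu$ the composite of the diagonal $M^\nu\to M^\nu\wedge M_+$ with $1\wedge Jg$. So changing a normal structure of any kind by $g$ has the effect of capping its bordism class with $Jg$. The automorphism $\rho_a$ changes a Spin structure by $a$, which gives the formula. The second statement follows because $(X\times P^s)_+\to X_+\wedge P^{\wedge s}$ has a stable section.
\end{proof}

\subsection{Comparison with Ordinary Homology}

In this subsection everything is localized at $2$. Let $L$ be the cofiber of $\lambda$. We use two known facts. The orientation $MSpin\to ko$ has a section, which preserves the unit \cite{ABP}. And there is an equivalence \cite{MaM}
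\begin{equation}\label{mahowald}
ko\wedge L\simeq\bigvee_{i\ge0}\Sigma^{4i}H\Z .
\end{equation}
Let $c_i\in H^{4i}(ko;\Z_{(2)})$ be the components of $ko\to ko\wedge L$. The group $\widetilde{ko}_{4i-1}(P)$ is cyclic, of order $2^{2i+1}$ for $i$ odd and $2^{2i}$ for $i$ even. The Pontrjagin character $ph_i$ takes the value $2$, respectively $1$, on a generator of $\pi_{4i}ko$. So after multiplying by units we may assume that, rationally,
\begin{equation}\label{ci}
c_i=2^{2i}\,ph_i .
\end{equation}

\begin{lem}\label{hurewicz}
The unit $S\to MSpin\wedge L$ extends over $H\Z$. If $E$ is an $MSpin$-module spectrum, then $E\wedge L$ is a generalized Eilenberg--MacLane spectrum, and the kernel of the Hurewicz map $\pi_nE\to H_n(E;\Z)$ is the image of $1\wedge\lambda\colon\pi_n(E\wedge P)\to\pi_nE$.
\end{lem}

\begin{proof}
The first statement follows from the two facts above. They also show that $E\wedge L$ is a retract of the $H\Z$-module $E\wedge ko\wedge L$. By the first statement, $E\to E\wedge L$ factors through $E\wedge H\Z$. Conversely $E\to E\wedge H\Z$ factors through $E\wedge L$, because $S\to H\Z$ extends over $L$. So the two maps have the same kernel on homotopy.
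\end{proof}

\section{Wu Structures}

\subsection{Third Differences of Wu Structures}

Let $v_j\in H^j(BO;\Z/2)$ be the class corresponding under the Thom isomorphism to $\chi(Sq^j)$ of the Thom class. The normal map of a closed manifold $N$ pulls it back to the Wu class $v_j(N)$, which vanishes if $2j>\dim N$. We use two kinds of fibration $B\to BO$.
\begin{enumerate}
\item[(a)] $B$ is the fiber of $v_{m+1}\colon BO\to K(A,m+1)$, where $A=\Z/2$.
\item[(b)] $B$ is the fiber of $\beta v_m\colon BSO\to K(A,m+1)$, where $A=\Z$, $m$ is even, and $\beta$ is the integral Bockstein. Here we fix $\hat v\in H^m(B;\Z)$ reducing to $v_m$.
\end{enumerate}
A \emph{Wu structure} on a smooth manifold is a lift of its normal map to $B$, and $\Omega^{Wu}_*$ is the resulting bordism theory. Classes with $\Z/2^r$ coefficients are represented by $\Z/2^r$-manifolds. These are compact manifolds $W$ whose boundary is identified with $2^r$ copies of a closed manifold $N$, called the Bockstein. Maps and structures on $W$ are required to agree on the copies of $N$.

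\begin{lem}\label{wu}
Let $d<3m$ and $s\ge3$. For any space $Z$, and with coefficients $\Z$ or $\Z/2^r$, the map
$$1\wedge\lambda^{\wedge s}\colon\widetilde\Omega_d^{Wu}(Z_+\wedge P^{\wedge s})\to\Omega_d^{Wu}(Z)$$
is zero.
\end{lem}

\begin{proof}
It suffices to take $s=3$. As in Claim~\ref{cap}, an element of the image is an alternating sum of eight copies of a singular manifold $f\colon N\to Z$, whose Wu structure $\omega$ has been changed by the subproducts of $\rho_{a_1}\rho_{a_2}\rho_{a_3}$.

The Wu structures on $N$ (for a fixed orientation in case (b)) form a torsor under $H^m(N;A)$. The group $[N,SO]$ acts on them through the homomorphism
$$y\colon[N,SO]\to\pi_1{\rm Map}(N,K(A,m+1))=H^m(N;A)$$
induced by the class that defines $B$. With $y_j=y(\rho_{a_j})$, our element is therefore
$$\sum_{J\subset\{1,2,3\}}(-1)^{3-|J|}\Bigl[N,\ \omega+\sum_{j\in J}y_j,\ f\Bigr].$$

Put $K=K(A,m)$. The principal action of $K$ on $B$ gives a homomorphism $\Omega_d^{Wu}(Z\times K^3)\to\Omega_d^{Wu}(Z)$ which adds the three classes to the Wu structure. Our element is the image of
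$$(1-e_1)(1-e_2)(1-e_3)\,[N,\omega,(f,y_1,y_2,y_3)],$$
where $e_j$ is induced by collapsing the $j$th factor $K$ to its base point. This lies in the summand $\widetilde\Omega_d^{Wu}(Z_+\wedge K^{\wedge3})$, which is zero since $K^{\wedge 3}$ is $(3m-1)$-connected.
\end{proof}

\subsection{Brown's Quadratic Functions}

We recall from \cite{Br} the following facts about closed $2m$-manifolds with Wu structures of type (a).
\begin{enumerate}
\item[(B1)] There is a function $q_N\colon H^m(N;\Z/2)\to\Z/4$ with $q_N(z+z')=q_N(z)+q_N(z')+2\int_Nzz'$. The value $q_N(z)$ is given by a fixed homomorphism on $\Omega_{2m}^{Wu}(K(\Z/2,m))$ applied to $[N,z]$.
\item[(B2)] The Brown invariant $\Br(N)=\Br(q_N)\in\Z/8$ is a homomorphism on $\Omega_{2m}^{Wu}$.
\item[(B3)] Changing the Wu structure by $y$ adds $2\int_Nyz$ to $q_N(z)$, and hence adds $-2q_N(y)$ to $\Br(N)$.
\item[(B4)] Let $f\colon N'\to N$ be a degree one normal map and give $N'$ the induced Wu structure. On the surgery kernel, $q_{N'}$ is twice the form whose Arf invariant is the Kervaire obstruction. Hence
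$$\Br(N')=\Br(q_{N'}\circ f^*)+4\,\Kerv(f).$$
\end{enumerate}

\section{The Vanishing of the Surgery Obstructions}

This section proves the following result and deduces Theorem~\ref{A} from it.

\begin{thm}\label{lift}
For $s\ge3$ the composite $P^{\wedge s}\xrightarrow{1+\lambda^{\wedge s}}SG\to G/Top$ is null-homotopic.
\end{thm}

\subsection{The Surgery Formulas}

By \cite{RS,MS} (see also \cite[Ch.~4]{MMbook}) there are classes
$$k=\sum k_{4i-2}\in H^{4*-2}(G/Top;\Z/2),\qquad \ell=\sum\ell_{4i}\in H^{4*}(G/Top;\Z_{(2)})$$
with the following properties.
\begin{enumerate}
\item[(S1)] They give a $2$-local equivalence of $G/Top$ with a product of Eilenberg--MacLane spaces. The class $k$ is primitive.
\item[(S2)] If $N$ is a closed smooth manifold of dimension $4i-2$, with total Wu class $v$, the Kervaire obstruction of $g\colon N\to G/Top$ is $\int_Nv^2g^*k$.
\item[(S3)] If $W$ is a smooth oriented $\Z/2^r$-manifold of dimension $4i$, a map $g\colon W\to G/Top$ has an index obstruction $\Ind(W,g)\in\Z/2^r$. It is a bordism invariant and is unchanged by taking the product with $\mathbb{C}P^2$. If the normal map $W'\to W$ is a homotopy equivalence on Bocksteins, it equals $\frac18(\sign W'-\sign W)$. If $g^*k=0$, it equals $\int_W\cL(W)\,g^*\ell$, where $\cL=1+\cL_4+\cdots$ is a characteristic class with $\Z_{(2)}$ coefficients.
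\end{enumerate}

Suppose that $g$ comes from $1+x\in[N,SG]$, and let $c_N\in\pi_*(N^\nu)$ be the Pontrjagin--Thom collapse. The normal map $f\colon N'\to N$ is obtained by transversality from $c_N\cap(1+x)$. (The opposite convention replaces $g$ by its Whitney inverse, which makes no difference below.) So if $N$ has a Wu structure and $N'$ has the induced one, then
\begin{equation}\label{normal}
[N',f]=[N,\Id]+[N,\Id]\cap x\ \in\Omega_*^{Wu}(N).
\end{equation}
The same holds for $\Z/2^r$-manifolds.

Put $Y=P^{\wedge s}$ with $s\ge 3$, and let $\varphi\colon Y\to G/Top$ be the map of Theorem~\ref{lift}. The space $Y$ is $2$-connected and its reduced homology groups are finite $2$-groups. By (S1) it suffices to show that $\varphi^*k=0$ and $\varphi^*\ell=0$.

\subsection{The Kervaire Obstruction}

\begin{claim}\label{kerv}
$\varphi^*k=0$.
\end{claim}

\begin{proof}
Suppose not, and let $2m$ be the lowest degree in which $\varphi^*k$ is non-zero. By Thom's theorem and (S2) there is a closed connected manifold $N^{2m}\to Y$ whose normal map $f\colon N'\to N$ has $\Kerv(f)\ne0$. Since $v_{m+1}(N)=0$, we can give $N$ a Wu structure of type (a). By (\ref{normal}) and Lemma~\ref{wu} with $Z=N$, we have $[N',f]=[N,\Id]$ in $\Omega_{2m}^{Wu}(N)$. Then $q_{N'}\circ f^*=q_N$ by (B1), and $\Br(N')=\Br(N)$ by (B2). Now (B4) gives $\Kerv(f)=0$, a contradiction.
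\end{proof}

\subsection{The Index Obstruction}

\begin{lem}\label{index}
Let $m\ge4$ be even. Let $W\to Y$ be a $\Z/2^r$-manifold of dimension $2m$ with a Wu structure of type (b), and suppose that its Bockstein $N$ is connected and simply connected. Then $\Ind(W,\varphi)=0$.
\end{lem}

\begin{proof}
Let $W'\to W$ be the normal map. Since $N$ is simply connected and of odd dimension at least $7$, after a normal bordism we may assume that the map of Bocksteins $h\colon N'\to N$ is a homotopy equivalence.

By (\ref{normal}) and Lemma~\ref{wu}, $W'$ and $W$ are Wu bordant as $\Z/2^r$-manifolds. That is, there is a Wu manifold $U$ with $\partial U=N'-N$ such that the closed manifold
$$T=W'\cup 2^r(-U)\cup(-W)$$
is a Wu boundary. By Novikov additivity $\sign W'-\sign W=2^r\,\sign U$. By (S3) it remains to show that $\sign U\equiv0\pmod 8$.

Glue the two ends of $U$ together by $h$. The result is an oriented Poincar\'e complex $\widehat U$ with the same signature as $U$. The Wu structure of $N'$ is pulled back from $N$, so $U\to B$ factors through $\widehat U$. Let $\xi$ be the resulting stable bundle on $\widehat U$.

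\emph{The square of $\hat v$ vanishes on $\widehat U$.} The map $T\to B$ factors through the space obtained from $W$ by attaching a copy of $\widehat U$ along each of the $2^r$ copies of $N$. The map from $T$ to this space has degree $1-1=0$ over $W$ and degree $-1$ over each $\widehat U$. Thus $0=[T]=-2^r[\widehat U]$ in $H_{2m}(B;\Z)$, and so $\int_{\widehat U}\hat v^2=0$.

\emph{The class $\hat v$ is characteristic on $\widehat U$.} Let $x\in\tilde\pi^0(N)$ be the pullback of $\lambda^{\wedge s}$. The map $h$ carries $c_{N'}$ to $c_N+c_N\cap x$. So the Pontrjagin--Thom collapse of $U$ is a null-homotopy of $c_N\cap x$ in the Thom spectrum $\widehat U^\xi$. It defines a map
$$N^\nu\cup_{c_N\cap x}e^{2m}\longrightarrow\widehat U^\xi$$
of degree $\pm1$ in dimension $2m$. The attaching map $c_N\cap x$ factors through $1\wedge\lambda^{\wedge s}\colon N^\nu\wedge Y\to N^\nu$, so it has mod $2$ Adams filtration at least $2$. Hence no Steenrod operation of positive degree hits the top cell of its mapping cone. It follows that all such operations into $H^{2m}(\widehat U^\xi;\Z/2)$ vanish. By the Cartan formula and the definition of $v_m$, this gives
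$$\int_{\widehat U}z^2=\int_{\widehat U}z\,v_m(\xi)\qquad\text{for all }z\in H^m(\widehat U;\Z/2).$$

The signature of a unimodular form is congruent modulo $8$ to the square of a characteristic element. Therefore $\sign U\equiv\int_{\widehat U}\hat v^2=0\pmod 8$.
\end{proof}

\begin{claim}
$\varphi^*\ell=0$.
\end{claim}

\begin{proof}
The class $\varphi^*\ell$ is torsion, so it is the Bockstein of a class $\phi\in H^{4*-1}(Y;\Q/\Z_{(2)})$. Define a homomorphism $\psi$ on the finite oriented bordism groups $\Omega^{SO}_{4i-1}(Y)$ by $\psi(N)=\int_N\cL(N)\phi$. Oriented bordism maps onto homology at the prime $2$. So if $\psi=0$, then $\phi=0$ by induction on the degree.

If $N$ is the Bockstein of a $\Z/2^r$-manifold $W\to Y$, then Claim~\ref{kerv} and (S3) give
$$\psi(N)=\pm2^{-r}\,\Ind(W,\varphi).$$
Every class of $2$-power order is such a Bockstein, and $\psi$ vanishes on odd torsion. Hence $\psi(N\times\mathbb{C}P^2)=\pm\psi(N)$, and we may assume that $\dim N=2m-1$ with $m\ge4$ even.

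As $v_m(N)=0$, there is a Wu structure of type (b) on $N$. The rational homology of $B\times Y$ lies in even degrees, so $\Omega^{Wu}_{2m-1}(Y)$ is finite. Replacing $N$ by an odd multiple, we may assume that its class there is killed by some $2^r$. Since $B\times Y$ is simply connected, surgery makes $N$ connected and simply connected without changing this class. Then $N$ is the Bockstein of some $W$ as in Lemma~\ref{index}, and so $\psi(N)=0$.
\end{proof}

This proves Theorem~\ref{lift}.

\subsection{The Passage to Thom Spectra}

\begin{cor}\label{null}
The class $\lambda^{\wedge3}$ maps to zero in $\widetilde R_{Top}^{\,0}(P^{\wedge3})$, and $\lambda^{\wedge4}$ maps to zero in $\widetilde R_{PL}^{\,0}(P^{\wedge4})$. Consequently the maps
$$R_{Top}\wedge P^{\wedge3}\to R_{Top}\qquad\text{and}\qquad R_{PL}\wedge P^{\wedge4}\to R_{PL}$$
are null, and $F^3\Omega_n^{Top}(X)=0=F^4\Omega_n^{PL}(X)$.
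\end{cor}

\begin{proof}
Let $(\cC,s)$ be $(Top,3)$ or $(PL,4)$. By Theorem~\ref{lift} the map $1+\lambda^{\wedge s}$ lifts to $Top$. For $s=4$ it lifts further to $PL$, since $H^3(P^{\wedge4};\Z/2)=0$. As $P^{\wedge s}$ is simply connected, in both cases we obtain a lift
\begin{equation}\label{g}
g\colon P^{\wedge s}\to\Omega B_\cC .
\end{equation}
Its adjoint $\Sigma P^{\wedge s}\to B_\cC$ classifies a bundle whose spherical fibration has clutching function $1+\lambda^{\wedge s}$. The Thom spectrum of that fibration is the cofiber of $\lambda^{\wedge s}$. So the unit $S\to R_\cC$ extends over this cofiber, which is the first assertion. The others follow from the ring structure of $R_\cC$ and Claim~\ref{cap}.
\end{proof}

\section{The Structure of the Pontrjagin Dual}

\subsection{The Layers}\label{layers}

\begin{proof}[Proof of Theorem~\ref{B}]
By the Thom isomorphism, the Hurewicz map of $R_\cC\wedge X_+$ is the map $\Omega_n^\cC(X)\to H_n(X\times B_\cC;\Z)$ given by $[M,f]\mapsto(f,\nu)_*[M]$. Its kernel is a torsion group, and by Lemma~\ref{hurewicz} and Claim~\ref{cap} the $2$-primary part of the kernel is $F^1$. So $\chi$ has degree $0$ exactly when it factors through the image of the Hurewicz map. Since $\R/\Z$ is injective, this proves Part 1.

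For Part 2, pull $\chi$ back along $1\wedge\lambda^{\wedge d}$ to the $2$-primary group $\pi_n(R_\cC\wedge X_+\wedge P^{\wedge d})$. Since $\chi(F^{d+1})=0$, Lemma~\ref{hurewicz} shows that the pullback vanishes on the Hurewicz kernel. It therefore extends to $\widetilde H_n((X\times B_\cC)_+\wedge P^{\wedge d};\Z)$. This group is killed by $2$, so it injects into mod $2$ homology. Thus the pullback is given by a mod $2$ cohomology class, and the K\"unneth formula puts that class in the stated form.

Finally, let $(\cC,s)$ be $(Top,3)$ or $(PL,4)$. By Corollary~\ref{null}, $R_\cC$ is a retract of the cofiber of $R_\cC\wedge P^{\wedge s}\to R_\cC$. This cofiber is a tower with layers $R_\cC\wedge P^{\wedge j}\wedge L$ for $0\le j<s$. At the prime $2$ these are generalized Eilenberg--MacLane spectra, by Lemma~\ref{hurewicz}.
\end{proof}

\subsection{Exponents and the Representation of Homology Classes}\label{exponents}

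\begin{proof}[Proof of Corollary~\ref{D}]
Restrict the relation of Corollary~\ref{null} to the diagonal. By (\ref{square}) we get $N\lambda=0$ in $\widetilde R_\cC^{\,0}(P)$. So $NF^1=0$, and Part 1 follows from Theorem~\ref{B}.

Now localize at $2$. Since $N\lambda=0$, $N$ times the unit extends to a map $L\to R_\cC$. With Lemma~\ref{hurewicz} we obtain
\begin{equation}\label{degreeN}
H\Z\to MSpin\wedge L\to MSpin\wedge R_\cC\to R_\cC,
\end{equation}
of degree $N$ on $\pi_0$. Its composite with the Thom class $R_\cC\to H\Z$ is multiplication by $N$. This proves the first statement of Part 2.

Suppose that $tz$ is always representable, up to an odd factor. Let $L_j$ be the cofiber of $\lambda|\RP^j$. Take for $X$ a finite complex that is stably dual to $L_j$, and for $z$ the class dual to the generator of $H^0(L_j;\Z)$. We obtain a map $L_j\to R_\cC$ of degree $t$, so $t\lambda=0$ in $\widetilde R_\cC^{\,0}(\RP^j)$. The map $MSpin\to R_{Top}$ is $3$-connected and $MSpin\to R_{PL}$ is $7$-connected. Hence
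$$\widetilde R_{Top}^{\,0}(\RP^2)=\widetilde{KO}(\RP^2)=\Z/4,\qquad \widetilde R_{PL}^{\,0}(\RP^4)=\widetilde{KO}(\RP^4)=\Z/8.$$
The class $\lambda$ generates every $\widetilde{KO}(\RP^j)$, since it restricts to $\eta$ on $\RP^1$. So $N$ divides $t$. Letting $j$ grow shows that no $t\neq 0$ works for smooth manifolds.

The $Pin^\pm$ bordism spectra are of the form $R_\cC\wedge T$, where $T$ is the Thom spectrum of a non-orientable virtual bundle on $P$. The spectrum $H\Z\wedge T$ is a wedge of mod $2$ Eilenberg--MacLane spectra. By (\ref{degreeN}), multiplication by $N$ on $R_\cC\wedge T$ factors through $R_\cC\wedge H\Z\wedge T$. This proves Part 3.
\end{proof}

\subsection{An Example}\label{example}

Let $M=\RP^{4i-1}$ with either Spin structure, let $f\colon M\to P$ be the inclusion, and let $a$ generate $H^1(M;\Z/2)$. Then $[M,f]+[M_a,f]$ is obtained by capping with $2+\lambda_a$. It is therefore the class of the double cover $S^{4i-1}\to P$, which is zero. Hence in all three categories
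$$\Delta_a^s[M,f]=(-2)^s[M,f].$$
By Corollary~\ref{null}, $[M,f]$ is killed by $8$ topologically and by $16$ in the PL category.

On the other hand, $[M,f]$ maps to a generator of the cyclic group $\widetilde{ko}_{4i-1}(P)$, whose order tends to infinity with $i$. So for each $s$ we have $F^s\Omega^O_{4i-1}(P)\ne0$ for large $i$. By the connectivity statements in \S\ref{exponents}, $\RP^3$ still has order $8$ in $\Omega_3^{Top}(P)$, and $\RP^7$ still has order $16$ in $\Omega_7^{PL}(P)$. Thus $F^2\Omega_3^{Top}(P)\ne0$ and $F^3\Omega_7^{PL}(P)\ne0$. This finishes the proof of Theorem~\ref{A}.

\section{Invariance under Homeomorphisms}

\subsection{A Third Difference Is a Change of Smooth Structure}

Part 1 of Theorem~\ref{C} is immediate from the following.

\begin{prop}\label{smoothing}
Let $M$ be a closed smooth Spin manifold of dimension $n\ge5$, let $s$ be $3$ or $4$, and let $a_1,\dots,a_s\in H^1(M;\Z/2)$. There are a smooth Spin manifold $M'$ and a homeomorphism $h\colon M'\to M$ preserving Spin structures such that
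$$[M',h]-[M,\Id]=\Delta_{a_1}\cdots\Delta_{a_s}[M,\Id]\ \in\Omega_n^O(M).$$
If $s=4$, then $h$ can be taken to be PL.
\end{prop}

\begin{proof}
Let $\cC=Top$ if $s=3$ and $\cC=PL$ if $s=4$. By smoothing theory \cite{KS,HM}, every stable isomorphism of the normal $\cC$-bundle of $M$ with a vector bundle is realized by a smooth structure. Pull the map $g$ of (\ref{g}) back to $M$ by $(a_1,\dots,a_s)$, and use it to alter the isomorphism with the vector bundle $\nu$ given by the smooth structure of $M$. We get a smooth structure $M'$ with normal bundle $\nu$, and we keep the Spin structure on $\nu$.

Since $g$ takes values in $\Omega B_\cC$, the underlying Spin $\cC$-manifolds of $M'$ and $M$ are the same. The collapse map of $M'$ is $c_M\cap(1+\lambda_{a_1}\cdots\lambda_{a_s})$. Now apply Claim~\ref{cap}.
\end{proof}

\subsection{The Third Stage of the Filtration of $ko$}

From now on spaces and spectra other than manifolds are localized at $2$. Let $b_0=ko$, and let $b_1,b_2,b_3$ be its covers with homotopy in degrees $\ge1$, $\ge2$ and $\ge4$. Thus $\Omega^\infty b_2=BSO$ and $\Omega^\infty b_3=BSpin$. Each $H^*(b_j;\Z/2)$ is generated over $\cA$ by its bottom class \cite{Stong}. So the maps $b_{j+1}\to b_j$ are zero in mod $2$ cohomology. Starting from $c_i^{(0)}=c_i$, for $i\ge1$, we can therefore choose classes $c_i^{(j)}\in H^{4i}(b_j;\Z_{(2)})$ such that $c_i^{(j)}$ restricts to $2c_i^{(j+1)}$.

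\begin{lem}\label{third}
Let $x\colon Z\to b_3$ be a map of spectra with $2x^*c_i^{(3)}=0$ for all $i\ge1$. Then $Z\to b_3\to ko$ factors through $1\wedge\lambda^{\wedge3}\colon ko\wedge P^{\wedge3}\to ko$.
\end{lem}

\begin{proof}
Put $\Pi=\prod_{i\ge1}\Sigma^{4i}H\Z$, and for $j=1,2,3$ let $\Phi_j$ be the fiber of $2c^{(j)}\colon b_j\to\Pi$. Then $x$ lifts to $\Phi_3$, and $\Phi_1=ko\wedge P$ by (\ref{mahowald}).

Let $\Phi_j'$ be the fiber of $c^{(j)}$. There is a map $\Phi_{j+1}\to\Phi_j'$ covering $b_{j+1}\to b_j$, and there is a fiber sequence
$$\Phi_j'\to\Phi_j\to\prod_{i\ge1}\Sigma^{4i-1}H\Z/2 .$$
The components of the last map restrict to $\cA$-generators of the cohomology of the fiber $\Sigma^{-1}\Pi$ of $\Phi_j\to b_j$. So these components, together with the image of $H^*(b_j;\Z/2)$, generate $H^*(\Phi_j;\Z/2)$ over $\cA$. All of these classes vanish on $\Phi_{j+1}$. Thus $\Phi_3\to\Phi_2$ and $\Phi_2\to\Phi_1$ are zero in mod $2$ cohomology.

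By (\ref{mahowald}), $ko\wedge P\wedge L$ and $ko\wedge P^{\wedge2}\wedge L$ are products of mod $2$ Eilenberg--MacLane spectra. Hence $\Phi_2\to ko\wedge P$ lifts to $ko\wedge P^{\wedge2}$, and the restriction of this lift to $\Phi_3$ lifts to $ko\wedge P^{\wedge3}$.
\end{proof}

\subsection{Quadratic Dirac Characters}\label{converse}

A $G/O$-bundle has two Thom classes in $ko$-theory, one from its canonical Spin structure and one from its fiber homotopy trivialization. Their ratio is Sullivan's map $e\colon G/O\to BSO_\otimes$, which is an infinite loop map \cite{MST}. By \cite{AP} there is an infinite loop equivalence $\theta\colon BSO_\otimes\to BSO$. Put
$$\gamma_i=(\theta e)^*c_i^{(2)}\in H^{4i}(G/O;\Z_{(2)}).$$

\begin{prop}\label{gamma}
Each $\gamma_i$ is pulled back from $G/Top$, and hence vanishes on $Top/O$.
\end{prop}

The proof is given in \S\ref{last}.

\begin{cor}\label{topo}
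The map $e-1\colon\Sigma^\infty Top/O\to ko$ factors through $ko\wedge P^{\wedge3}$.
\end{cor}

\begin{proof}
As $Top/O$ is $2$-connected, $e$ lifts on it to $BSpin_\otimes$. There are two maps $BSpin_\otimes\to BSpin$, namely $y\mapsto y-1$ and the cover of $\theta$. Let $g_i$ and $g_i'$ be the respective pullbacks of $c_i^{(3)}$. On $Top/O$ we have $2g_i'=\gamma_i=0$. By Lemma~\ref{third} it suffices to show that each $2g_i$ lies in the ideal generated by the $2g_j'$.

By (\ref{ci}), the rational class $1+8\sum g_i$ equals $\sum2^{2i}ph_i(y)$. It is multiplicative, so its logarithm is primitive. The rational primitives in degree $4i$ are spanned by $g_i'$. Evaluating on $\pi_{4i}$, where $\theta$ is an isomorphism, we find that rationally
$$1+8\sum g_i=\exp\Bigl(8\sum\epsilon_ig_i'\Bigr),\qquad\epsilon_i\in\Z_{(2)}^\times .$$
Since $8^{j-1}/j!\in\Z_{(2)}$, the class $g_i$ differs by torsion from a polynomial in the $g_j'$ with coefficients in $\Z_{(2)}$ and no constant term. All torsion in $H^*(BSpin;\Z)$ has order $2$ \cite{Stong}, so multiplying by $2$ gives what we need.
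\end{proof}

\begin{proof}[Proof of Part 2 of Theorem~\ref{C}]
One direction is Part 1. For the other, let $h\colon M'\to M$ be a homeomorphism of smooth Spin manifolds preserving Spin structures. The difference of the normal bundles, with the trivialization given by $h$, defines a map $\xi\colon M\to Top/O$. With the appropriate sign for $\xi$, the fundamental classes in $ko_n(M)$ satisfy
$$h_*[M']-[M]=[M]\cap(e(\xi)-1).$$
This is a torsion element, since $Top/O$ is rationally trivial. By Corollary~\ref{topo} its $2$-primary part comes from $\widetilde{ko}_n(M_+\wedge P^{\wedge3})$. Using the section of $MSpin\to ko$ and Claim~\ref{cap}, we see that this part is the image of an element of $F^3\Omega_n^O(M)$. So a Dirac character of degree at most $2$ takes the same value on $[M',fh]$ and $[M,f]$.
\end{proof}

\section{The Proof of Proposition~\protect\ref{gamma}}\label{last}

Call a cohomology class of an infinite loop space a \emph{double loop class} if it is represented by a double loop map to an Eilenberg--MacLane space. A bar denotes reduction modulo $2$, and $\tau\colon G/O\to G/Top$ is the natural map.

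Madsen and Milgram proved that at the prime $2$ the second delooping of $G/Top$ is a product of Eilenberg--MacLane spaces \cite{MM}, \cite[Ch.~7]{MMbook}. So $G/Top$ has fundamental classes $\kappa_{4i}\in H^{4i}(G/Top;\Z_{(2)})$ that are double loop classes. Also every primitive class in $H^*(G/Top;\Z/2)$ is a double loop class, being a sum of Steenrod operations on fundamental classes. Let $\cK\subset H^*(G/O;\Z/2)$ be the image under $\tau^*$ of these primitives. It is an $\cA$-submodule containing the classes $\tau^*k_{4i-2}$.

\subsection{Double Loop Classes on $G/O$}

The idea of the next lemma is taken from \cite{MM}.

\begin{lem}\label{double}
Let $t\in H^n(G/O;\Z_{(2)})$ be a torsion double loop class with $\bar t=0$. Then $t=0$.
\end{lem}

\begin{proof}
By Priddy's theorem \cite{Pr} there is an infinite loop map from $Q=\Omega^\infty\Sigma^\infty BO(2)$ to $G/O$ that has a section at the prime $2$. So we may work on $Q$. Let $Z$ be the $(n-1)$-skeleton of $Q$, and let $\varepsilon\colon\Omega^2\Sigma^2Z\to Q$ be the double loop map extending the inclusion. Since $t$ is a double loop class that vanishes on $Z$, we have $\varepsilon^*t=0$.

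Suppose that $t=2^{r-1}t'$ with $r\ge2$. It suffices to show that $t$ is then divisible by $2^r$, that is, that $t$ vanishes on $H_n(Q;\Z/2^r)$. The class $t'$ is torsion, so it vanishes on integral homology. Hence the value of $t$ on a mod $2^r$ class depends only on the image of that class in the term $E^r_n(Q)$ of the Bockstein spectral sequence.

By \cite[I, Theorem 4.13]{CLM}, for $r\ge2$ the algebra $E^r(Q)$ is generated by the image of $E^r(BO(2))$, by squares of even-dimensional classes of $E^{r-1}(Q)$, and by $r$th Bocksteins of such squares. All torsion in $H_*(BO(2);\Z)$ has order $2$. So generators of the first and third kinds are represented by integral classes, and $t$ vanishes on them.

It remains to consider the squares, and products of classes of $E^r(Q)$ of dimension less than $n$. Their factors come from $Z$. Both the product and the Pontrjagin square $H_{2j}(-;\Z/2^{r-1})\to H_{4j}(-;\Z/2^r)$ are defined in a double loop space. So these elements are represented in the image of $H_n(\Omega^2\Sigma^2Z;\Z/2^r)$, where $t$ vanishes.
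\end{proof}

\subsection{The Kervaire Classes and the Dickson Algebra}

Let $a,b$ be the generators of $H^1(P\times P;\Z/2)$. The invariants of $GL_2(\Z/2)$ in $\Z/2[a,b]$ form the Dickson algebra $\Z/2[d_2,d_3]$, where $d_2=a^2+ab+b^2$ and $d_3=Sq^1d_2=a^2b+ab^2$. Let $D$ be its augmentation ideal. By \cite{HP}, the space $\Z/2\otimes_\cA D$ is one-dimensional in each degree $2^{j+1}-2$, $j\ge1$, and is zero in all other degrees.

Let $V_2=(\Z/2)^2$. The element $[V_2]-3$ of its Burnside ring is invariant under $GL_2(\Z/2)$ and defines a map $P\times P\to SG\to G/O$. Pulling back gives an $\cA$-linear map $\delta\colon\cK\to D$.

\begin{lem}\label{dickson}
The map $\delta$ is an isomorphism.
\end{lem}

\begin{proof}
\emph{Injectivity.} The map $H^*(G/O;\Z/2)\to H^*(SG;\Z/2)$ is injective. The space $SG$ has the homology of the infinite symmetric group. Its mod $2$ cohomology is therefore detected by the maps $1+x\colon BV\to SG$, where $V$ is an elementary abelian $2$-group and $x$ lies in the augmentation ideal $I$ of the Burnside ring of $V$. (For these facts see \cite[Chs.~3 and 6]{MMbook}.) Every transitive $V$-set is a product of two-element $V$-sets, so $I$ is spanned by the monomials $\lambda_{a_1}\cdots\lambda_{a_s}$ with $s\ge1$.

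Let $\pi\in\cK$ have degree $n$. Since $\pi$ is primitive and $I^{n+1}$ vanishes on the $n$-skeleton of $BV$, it defines a homomorphism
$$1+I/I^{n+1}\to H^n(BV;\Z/2).$$
The group on the left is generated by the elements $1+\lambda_{a_1}\cdots\lambda_{a_s}$. The class $\pi$ vanishes on those with $s=1$, which come from $SO$. By Theorem~\ref{lift} it vanishes on those with $s\ge3$, and hence on $1+I^3$. So $\pi$ is determined by the polynomial $f(a,b)=\pi(1+\lambda_a\lambda_b)$, which is divisible by $ab$. By (\ref{square}),
$$[V_2]-3=(2+\lambda_a)(2+\lambda_b)-3=1-\lambda_a^2-\lambda_b^2+\lambda_a\lambda_b,$$
and therefore
\begin{equation}\label{delta}
\delta(\pi)=f(a,a)+f(b,b)+f(a,b).
\end{equation}
If this vanishes, then setting $b=0$ gives $f(a,a)=0$. So $f=0$ and $\pi=0$.

\emph{Surjectivity.} Let $m=2^j-1$ and $N=\RP^m\times\RP^m$. All Stiefel--Whitney classes of $N$ of positive degree vanish. Give $N$ a Wu structure of type (a), and let $h\colon N'\to N$ be the normal map of $1+\lambda_a\lambda_b$. The bundle on $N\times S^1$ with clutching function $\rho_a$ has total Stiefel--Whitney class $1+\iota(a+a^2+\cdots)$, where $\iota$ generates $H^1(S^1;\Z/2)$. Since $m+1$ is a power of $2$, we have $v_{m+1}\equiv w_{m+1}$ modulo decomposables. In the notation of Lemma~\ref{wu} this gives $y(\rho_a)=a^m$, and likewise $y(\rho_b)=b^m$.

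By (\ref{normal}), $[N',h]-[N,\Id]$ is the second difference of the Wu structure in the directions $a^m$ and $b^m$. By (B1)--(B3) it follows that $q_{N'}\circ h^*=q_N$ and
$$\Br(N')-\Br(N)=-2\bigl(q_N(a^m+b^m)-q_N(a^m)-q_N(b^m)\bigr)=4 .$$
So $\Kerv(h)=1$ by (B4). By (S2) and (\ref{delta}), $\int_N\delta(\tau^*k_{2m})=1$. The Wu classes of $N$ vanish, so no Steenrod operation of positive degree hits its top class. Thus $\delta(\tau^*k_{2m})$ is non-zero in $\Z/2\otimes_\cA D$. As $j$ varies, these classes generate $D$ over $\cA$.
\end{proof}

\subsection{Conclusion of the Argument}

The classes $\gamma_i$ and $\tau^*\kappa_{4i}$ are primitive, so rationally they are determined by their values on $\pi_{4i}(G/O)$. An element of this group is a normal map $M\to S^{4i}$ with $M$ almost parallelizable. Up to units of $\Z_{(2)}$, the value of $\tau^*\kappa_{4i}$ is $\sign(M)/8$, and by (\ref{ci}) the value of $\gamma_i$ is $2^{2i-2}\widehat A(M)$. Only the top Pontrjagin class of $M$ can be non-zero, so
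$$\sign(M)/8=-2^{2i-2}(2^{2i-1}-1)\widehat A(M).$$
Hence for some unit $\epsilon$ the double loop class
$$t=\gamma_i-\epsilon\,\tau^*\kappa_{4i}$$
is torsion. Lemma~\ref{double}, applied to $2t$, shows that $2t=0$. Thus $\bar t$ is in the image of $Sq^1$ on $H^*(G/O;\Z/2)$.

The class $\bar t$ lies in $\cK$. Indeed $H^*(b_2;\Z/2)$ is generated over $\cA$ in degree $2$, and $H^2(G/O;\Z/2)$ is spanned by $\tau^*k_2$, so $\bar\gamma_i\in\cK$. The $Sq^1$-homology of $\Z/2[d_2,d_3]$ is $\Z/2[d_2^2]$. So by Lemma~\ref{dickson} there are $\pi\in\cK$ and $\alpha\in\Z/2$ with
$$\delta(\bar t)=Sq^1\delta(\pi)+\alpha\,d_2^{2i}.$$

We claim that $\alpha=0$. Set $b=0$. The first term on the right is a multiple of $d_3$ and vanishes, so $\alpha\,a^{4i}$ is the pullback of $\bar t$ by $1+2\lambda\colon B\Z/2\to SG$. This map extends over $B\Z/4$, as the element $[\Z/4]-3$ of the Burnside ring. But $Sq^1$ is zero on $H^*(B\Z/4;\Z/2)$, and $\bar t$ is in the image of $Sq^1$. So $\alpha=0$.

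It follows that $\bar t=Sq^1\pi$. Then $t-\beta\pi$ is a torsion double loop class whose reduction modulo $2$ is zero, and it vanishes by Lemma~\ref{double}. Therefore
$$\gamma_i=\epsilon\,\tau^*\kappa_{4i}+\beta\pi$$
is pulled back from $G/Top$. This proves Proposition~\ref{gamma}, and with it Theorem~\ref{C}.\qed

\end{document}
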